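\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cyc}{\mathrm{cyc}}

\begin{document}
\title{\textsc{Growth Numbers and Semisimplicity for Almost All Level-Raised Newforms}}
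\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We raise the level of an ordinary elliptic curve modulo $p$ at products of non-split admissible primes. For $100\%$ of these levels we prove that every resulting newform has bounded Selmer corank in all non-anticyclotomic $\Z_p$-extensions of an imaginary quadratic field, as Mazur's growth number conjecture predicts. Over more general Galois number fields we prove, in the same sense, Mazur's cotorsion conjecture and the weak Leopoldt conjecture for every $\Z_p$-extension. When $\mu=0$ we also prove Greenberg's semisimplicity conjecture, and the Coates--Sujatha pseudo-nullity conjecture for multiple $\Z_p$-extensions. The rank and the $\lambda$-invariant of the curve are arbitrary.
\end{abstract}

\section{Introduction}
Fix a semistable elliptic curve $E/\Q$ of conductor $N$ and a prime $p\geq 7$ at which it is good and ordinary. Write $\bar\rho$ for the representation of $G=G_\Q$ on $E[p]$. Let $L/\Q$ be a finite Galois extension with group $\Delta$. Throughout we assume:
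\begin{itemize}
\item[(1)] $\bar\rho$ has image $\GL_2(\F_p)$ and is ramified at every $\ell\mid N$;
\item[(2)] $L$ is unramified at the primes dividing $Np$, and $p$ divides none of $|\Delta|$, $a_p(E)^{2|\Delta|}-1$ and $\ell^{2|\Delta|}-1$ for $\ell\mid N$.
\end{itemize}
For given $E$ and $L$, with $L$ unramified at $N$, these hold for a set of $p$ of density one. Let $L_\infty$ be the compositum of all $\Z_p$-extensions of $L$, and $L^{\cyc}$ the cyclotomic one. Put $\Gamma=\Gal(L_\infty/L)$ and $\cG=\Gal(L_\infty/\Q)=\Gamma\rtimes\Delta$.\\

\noindent\underline{The Family}:\\
Let $\cQ$ be the set of primes $q\nmid Np$ which split completely in $L$ and satisfy
$$q\not\equiv\pm1,\qquad a_q(E)\equiv-1-q\pmod p.$$
It has a Chebotarev density $\delta\in(0,1)$. Let $\cM$ be the set of square-free products of primes in $\cQ$. Fix $\bar\Q\subset\bar\Q_p$. For $M\in\cM$ let $\mathcal{F}(M)$ be the set of weight two newforms on $\Gamma_0(NM)$ with residual representation $\bar\rho$. It is non-empty by \cite{DT}. We say that a property holds for \emph{almost all $g$} if, for all $M$ outside a subset of $\cM$ of relative natural density zero, it holds for \emph{every} $g\in\mathcal{F}(M)$.\\

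\noindent\underline{Selmer Groups}:\\
Let $A_g$ be an abelian variety attached to $g$ with multiplication by the full ring of integers of the coefficient field. Let $\mathfrak{p}$ be the chosen prime of that ring and $\cO_g$ its completion. For $L\subset F\subset L_\infty$ we write $X_g(F)$ and $Y_g(F)$ for the Pontryagin duals of the $\mathfrak{p}^\infty$-Selmer group and the fine Selmer group of $A_g$ over $F$.

\subsection{Mazur's Growth Number Conjecture}
Suppose $L$ is imaginary quadratic. Choose generators $\gamma_\pm$ of the eigenspaces of complex conjugation on $\Gamma$. The Heegner point main conjecture and the converse theorem of \cite{Wan} are now known in much greater generality; see \cite{BCK} and the preprint \cite{OA}. A main conjecture identifies a characteristic ideal, but does not say where it vanishes or with what multiplicity. Mazur \cite[\S18]{Mazur} conjectured that the anticyclotomic $\Z_p$-extension is the only one in which the Selmer corank can be unbounded.

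\begin{theorem}\label{A}
Let $L$ be imaginary quadratic. For almost all $g$, the $\mathfrak{p}^\infty$-Selmer corank of $A_g$ is bounded in every $\Z_p$-extension of $L$ other than the anticyclotomic one. Moreover $X_g(L_\infty)$ is torsion, and $\gamma_+-1$ divides its characteristic ideal at most once.
\end{theorem}

In sign $-1$ the last assertion is the version for characteristic ideals of the non-vanishing of the $\Lambda$-adic regulator discussed in \cite[\S1.1]{Wan}. For that non-vanishing in the CM case see \cite{BD}. For non-CM curves, the results on Mazur's conjecture in \cite{GHKL,KL} need Selmer corank at most one over $L$, and in corank one a further hypothesis such as the non-vanishing of a $p$-adic height. Ray \cite{Ray} transfers the conjecture along congruences under explicit hypotheses on the curve. Here the mod $\mathfrak{p}$ Selmer group is constant in the family and may have any dimension.

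\subsection{Other Number Fields}
The $\Z_p$-extensions of $L$ correspond to surjections $\lambda:\Gamma\to\Z_p$ up to units, and form a compact space. We call one \emph{dihedral} if $\lambda\circ\sigma=-\lambda$ for some $\sigma\in\Delta$.

\begin{theorem}\label{B}
Let $\Omega$ be a compact set of non-dihedral $\Z_p$-extensions of $L$. For almost all $g$:
\begin{itemize}
\item[(i)] $X_g(F)$ is torsion for every $F\in\Omega$;
\item[(ii)] $Y_g(F)$ is torsion for every $\Z_p$-extension $F$ of $L$.
\end{itemize}
\end{theorem}
For $\Omega=\{L^{\cyc}\}$, part (i) is Mazur's cotorsion conjecture, proved by Kato \cite{Kato} when $L/\Q$ is abelian. Part (ii) is the weak Leopoldt conjecture for all $\Z_p$-extensions at once (cf.\ \cite{Lim}).

\subsection{Semisimplicity and Pseudo-nullity}
\begin{theorem}\label{C}
Suppose $\Sel_{p^\infty}(E/L^{\cyc})[p]$ is finite. For almost all $g$:
\begin{itemize}
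\item[(i)] $X_g(L^{\cyc})\otimes_{\cO_g}\bar\Q_p$ is a semisimple, multiplicity free representation of $\Gal(L^{\cyc}/\Q)$;
\item[(ii)] $Y_g(L^{\cyc})$ is finite, and $Y_g(F)$ is pseudo-null for every $\Z_p^e$-extension $F/L$ containing $L^{\cyc}$.
\end{itemize}
\end{theorem}
Part (i) contains Greenberg's semisimplicity conjecture \cite[\S1]{Greenberg}, and part (ii) contains Conjecture B of \cite{CS} for these extensions. If $L$ is $\Q$ or multiquadratic, the hypothesis holds for all but finitely many ordinary $p$, by Geng--Zhai \cite[Theorem 1.1]{GZ} applied to the twists of $E$.

\begin{corollary}\label{D}
Let $L=\Q$ and suppose that $E$ has $\mu$-invariant zero. For almost all $g$, every zero of the $p$-adic $L$-function $\cL_g\in\cO_g[[\Gamma]]$ is simple.
\end{corollary}

\begin{remark}
These are density theorems. We do not prove the conjectures for $E$ itself or for any prescribed newform, and we obtain no rate of convergence. We also do not treat level raising at primes of split multiplicative reduction.
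\end{remark}

The proofs count the surjections from the deformation ring of level $M$, together with its universal Selmer module, onto a fixed finite pair $(A,V)$. On average this number is controlled by $(\Sym^2V)_\cG$. But one surjection produces many, by composition with automorphisms of $V$. Hence a representation of $\cG$ with more endomorphisms than invariant symmetric forms almost never occurs as a quotient, even if it moves in a small family. A failure of any of the statements above produces such a quotient.

Several ideas come from elsewhere. The auxiliary primes and the reciprocity between them go back to \cite{Ramakrishna,KLR}. Working in boxes of primes, one layer of a Selmer group at a time, follows Smith \cite{Smith}, and the Markov chain is in the style of \cite{KMR}. Moments given by a symmetric square are those of the model in \cite{BKLPR}. The use of moments for random profinite objects follows \cite{SW}.

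\section{Known Results}
\subsection{Lemke Oliver and Smith's Result}
Let $0<\epsilon<1$. A Galois number field $F\neq\Q$ of degree $k$ is \emph{$\epsilon$-bad} if some faithful irreducible character $\chi$ of $\Gal(F/\Q)$ satisfies
$$\Big|\sum_{q\leq H}\chi(\mathrm{Frob}_q)\Big|\geq\frac{H}{\log H}\exp(-c\sqrt{\log H})\quad\text{for some }H\geq(\log|\mathrm{disc}\,F|)^{2+k/(2\epsilon)}.$$
Here $c=\min(\sqrt\epsilon/18,1/(29\sqrt k))$ and the sum is over unramified primes.
\begin{theorem}[{\cite[Theorem 1.9]{LS}}]\label{LS}
For fixed $k$ and $\epsilon$, there are at most $H^{\epsilon+o(1)}$ $\epsilon$-bad fields of degree at most $k$ and absolute discriminant at most $H$.
\end{theorem}

\subsection{Global Duality}
Let $W$ be a finite $G$-module and $W^*$ its Tate dual, both without invariants. For local conditions $\cL=(\cL_v)$, unramified for almost all $v$, with annihilators $\cL^*$, we have \cite[\S2.3]{DDT}
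\begin{equation}\label{GW}
\frac{|H^1_\cL(\Q,W)|}{|H^1_{\cL^*}(\Q,W^*)|}=\prod_v\frac{|\cL_v|}{|H^0(\Q_v,W)|}.
\end{equation}
If $\cL\subset\cL'$ differ only at $q$, the images of $H^1_{\cL'}(\Q,W)$ in $\cL'_q/\cL_q$ and of $H^1_{\cL^*}(\Q,W^*)$ in $\cL_q^*/\cL_q'^*$ are exact annihilators \cite[Theorem 1.7.3]{Rubin}. We refer to this as Poitou--Tate duality.

\subsection{The Cyclotomic Main Conjecture}
\begin{theorem}[Kato, Skinner--Urban; see {\cite[Theorem A]{Skinner}}]\label{MC}
Let $g$ be an ordinary weight two newform with trivial character. Suppose its residual representation is irreducible, and is ramified at a prime $\ell\neq p$ exactly dividing the level. Then $\cL_g$ generates the characteristic ideal of $X_g(\Q^{\cyc})$.
\end{theorem}
This is used only for Corollary \ref{D}.

\section{Proof of the Main Results}
\subsection{Control of Selmer Groups}
Coefficient rings are complete Noetherian local with residue field $\F_p$, and $\m$ denotes the maximal ideal. All deformations $\rho$ of $\bar\rho$ have cyclotomic determinant. We write $T$ for the underlying module and $\ad$ for its trace zero endomorphisms.

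Let $q\in\cQ$. As $q\not\equiv\pm1$, any deformation is given at $q$, in a suitable basis, by
$$\mathrm{Frob}_q\mapsto\begin{pmatrix}q/\alpha&0\\0&\alpha\end{pmatrix},\qquad \tau_q\mapsto\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad\alpha\equiv-1,$$
where $\tau_q$ generates tame inertia \cite{Ramakrishna}. We call it \emph{Steinberg} at $q$ if $\alpha=-1$; we allow $t=0$. Let $R_M$ be the universal ring for deformations which are unramified outside $NMp$, Steinberg at each $q\mid M$, and ordinary at $p$. Ordinary means that there is a $G_{\Q_p}$-stable line $T^+$ with $T^-=T/T^+$ unramified. Each $g\in\mathcal{F}(M)$ gives a map $R_M\to\cO_g$. Put $d(M)=\dim\m/(p,\m^2)$ for the ring $R_M$.

Let $R_M\to A$ with $A$ finite, and let $V$ be a finite $A[[\cG]]$-module.
\begin{lemma}\label{local}
If $v\mid N$ or $v\in\cQ$, then $T\otimes_AV$ has no cohomology over $\Q_v$. If $v\mid N$, neither has $\ad\,\bar\rho$. Also $H^0(\Q_p,T^\pm\otimes V)=H^2(\Q_p,T^+\otimes V)=0$.
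\end{lemma}
\begin{proof}
We may assume that $A=\F_p$ and that $V$ is a $\Delta$-module. By local duality and the Euler characteristic formula it suffices to check that the relevant $H^0$ vanish. At $q\in\cQ$ the Frobenius eigenvalues are $-1$ and $-q$. At $\ell\mid N$, Frobenius acts on the inertia invariants of $\bar\rho$, $\ad\,\bar\rho$ and $\ad\,\bar\rho(1)$ by $\pm\ell$, $\ell$ and $\ell^2$. At $p$, $T^+$ is ramified and Frobenius acts on $T^-$ by $a_p(E)$. Now use (2).
\end{proof}

Let $\Sel(T\otimes V)\subset H^1(\Q,T\otimes V)$ consist of the classes which are unramified outside $p$ and vanish in $H^1(\Q_p,T^-\otimes V)$. Let $\Sel_{\rm str}$ be the subgroup of classes which vanish at $p$. Neither definition involves $M$.

\begin{proposition}\label{control}
There are $R_M[[\cG]]$-modules $X_M\twoheadrightarrow Y_M$ with
$$\mathrm{Hom}(X_M,V)=\Sel(T\otimes V),\qquad\mathrm{Hom}(Y_M,V)=\Sel_{\rm str}(T\otimes V).$$
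They are generated by $r_0$ elements, where $r_0$ and $X_M\otimes_{R_M}\F_p$ do not depend on $M$. For $g\in\mathcal{F}(M)$, the $\Gal(L_\infty/F)$-coinvariants of $X_M\otimes\cO_g$ and $Y_M\otimes\cO_g$ are $X_g(F)$ and $Y_g(F)$.
\end{proposition}
\begin{proof}
Both functors are left exact in $V$. This follows from $H^0(\Q,T\otimes V)=0$, Lemma \ref{local}, and the fact that inertia at $v\nmid NMp$ acts through a group of order prime to $p$. So they are represented by the duals of their values on $R_M[[\cG]]^\vee$. On modules killed by $\m$ they are finite and independent of $M$. With Nakayama's lemma this gives the second assertion.

The last assertion follows from Shapiro's lemma once we compare local conditions at the places $w$ of a finite layer $F$. At good $w\nmid p$, the unramified cohomology of $A_g[\mathfrak{p}^\infty]$ is zero. At $w\mid NM$ there is no cohomology. At $w\mid p$, the Kummer image is the divisible part of the image of $H^1(F_w,T^+\otimes\Q_p/\Z_p)$ \cite[\S4]{CG}, and this group is divisible by the vanishing of $H^2$ in Lemma \ref{local}.
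\end{proof}

From now on $Z_M$ denotes either $X_M$ or $Y_M$. We call the second case \emph{strict}.

\begin{lemma}\label{full}
If $R_M\to A$ is surjective and $A$ is finite, then $\rho(G_L)=\rho(G)$, and $\rho(G_{L_\infty})$ contains $\SL_2(A)$ and the Teichm\"uller scalars.
\end{lemma}
\begin{proof}
We first show that $H=\rho(G)\cap\SL_2(A)$ is all of $\SL_2(A)$, following Boston \cite{Boston}. Since $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$, the Frattini subgroup of the congruence subgroup of level $\m$ is the one of level $\m^2$. So we may assume $\m^2=0$. The kernel of $H\twoheadrightarrow\SL_2(\F_p)$ is $\mathfrak{sl}_2\otimes\m'$ for a subspace $\m'\subset\m$. If $\m'\neq\m$, we may pass to a quotient with $|\m|=p$ and $H\simeq\SL_2(\F_p)$. For $A=\Z/p^2$ this is impossible, since any lift of a non-trivial unipotent element has order $p^2$. For $A=\F_p[\varepsilon]$, the vanishing of $H^1(\GL_2(\F_p),\mathfrak{sl}_2)$ \cite[Lemma 2.48]{DDT} makes the deformation trivial, contrary to surjectivity.

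No prime ramifies in both $\Q(\rho)$ and $L$, so $\rho(G_L)=\rho(G)$. The rest follows because $\Gamma$ is abelian and pro-$p$, while $\SL_2(A)$ is perfect and the Teichm\"uller scalars have order prime to $p$.
\end{proof}

\subsection{Galois Cohomology Computations}\label{coh}
A \emph{point} of level $m$ over $(A,V)$ is a pair $\zeta=(\varphi,z)$, with $\varphi:R_m\to A$ and $z\in\mathrm{Hom}(Z_m,V)$. It is \emph{onto} if both maps are surjective.

Fix a finite ring $A'$, an ideal $I\ne0$ with $I^2=0$, and a finite $A'[[\cG]]$-module $V'$. Put
$$A=A'/I,\qquad U=IV',\qquad V=V'/U,$$
and fix an onto point $\zeta$ of level $m$ over $(A,V)$. A \emph{lift} is a point over $(A',V')$ which reduces to $\zeta$. Put $\nu=1$, or $\nu=|U|^{-1}$ in the strict case.

Viewing $z$ as a cocycle, we represent $\zeta$ by a homomorphism $G\to(A^2\otimes V)\rtimes(\GL_2(A)\times\cG)$. It is unique up to conjugation by $A^2\otimes V$ and the congruence subgroup of $\SL_2(A)$, and its stabilizer under this action is trivial. Consider the group
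$$W=(T\otimes_AU)\oplus(\ad\otimes_AI),\qquad \sigma(w,X)=\big(\sigma w-(\sigma X)z(\sigma),\ \sigma X\big).$$
A \emph{prelift} is a $W$-conjugacy class of liftings of this homomorphism to $(A',V')$, with cyclotomic determinant and the same $\cG$-component. If prelifts exist, they form a torsor under $H^1(\Q,W)$, and similarly locally. Lifts are the prelifts which satisfy the local conditions.

\begin{lemma}\label{cond}
The local prelifts which satisfy the level $m$ condition at $v$, if any, form a coset of a subgroup $\cL_v\subset H^1(\Q_v,W)$. The associated Selmer group $H(m)$ and dual Selmer group $H^*(m)$ satisfy
$$\nu|H^*(m)|=|H(m)|\leq|I|^{d(m)}|U|^{r_0}.$$
\end{lemma}
\begin{proof}
We compute $e_v=|\cL_v|/|H^0(\Q_v,W)|$. Write $\mathfrak{n}\subset\mathfrak{b}\subset\ad$ for the strictly upper triangular and the upper triangular matrices. For $v\nmid Nmp\infty$ we have $\cL_v=H^1_{\rm ur}$, and for $v\mid N$ there is no cohomology. In both cases $e_v=1$. At infinity, $e_\infty=(|I||U|)^{-1}$.

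Let $q\mid m$. Then $W$ and $\ad\otimes I$ have the same cohomology. Two Steinberg prelifts can be conjugated to agree on Frobenius, and then differ by an element of $I$ in the entry $t$. Diagonal conjugation changes this element by $tI$. Thus $\cL_q\simeq I/tI$ and $H^0\simeq I[t]$, so $e_q=1$.

At $p$, conjugate $\zeta$ so that $\rho$ is upper triangular and $z$ has values in $T^+\otimes V$, or is zero in the strict case. Put $W^+=(T^+\otimes U)\oplus(\mathfrak{b}\otimes I)$, or $\mathfrak{b}\otimes I$ in the strict case. A prelift satisfying the condition is $W$-conjugate to one of the same shape. Since $H^0(\Q_p,W/W^+)=0$, the group $\cL_p$ is the subgroup of $H^1(\Q_p,W^+)$ with unramified image in $H^1(\Q_p,(\mathfrak{b}/\mathfrak{n})\otimes I)$. By Lemma \ref{local} and $a_p(E)^2\not\equiv1$, no constituent of $W^+$ has an $H^2$. So this subgroup has index $|I|$, and the Euler characteristic formula gives $e_p=|W^+|/|I|=\nu|I||U|$.

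The equality now follows from (\ref{GW}). For the inequality, replace $(A',V')$ by $(A\oplus I,V\oplus U)$, which has the same $W$ and $\cL_v$. Then $H(m)$ is in bijection with the lifts, and a lift is determined by the images of the generators of $R_m$ and $Z_m$.
\end{proof}

Let $F_1$ be the compositum of $L$ with the fields cut out by $\rho$ and $V'$, and let $F/F_1$ be cut out by $z$. The degree of $F$ is bounded in terms of $(A',V')$, and $G_F$ acts trivially on $W$ and $W^*$. Put
$$\cP=\cP(\zeta)=\{q\in\cQ:\ q\nmid m,\ \mathrm{tr}\,\rho(\mathrm{Frob}_q)=-1-q\text{ in }A\}.$$
These are the $q$ for which $\zeta$ is also a point of level $mq$. They form a Chebotarev set for $F$, of positive density by Lemma \ref{full}.

Let $\sigma$ be a Frobenius at $q\in\cP$. It acts on the three eigenlines of $\ad$ by exactly $q,1,q^{-1}$, and $\sigma-1$ is invertible on $T\otimes U$ and on its Tate dual. Bases of the eigenlines therefore give isomorphisms
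$$u_q:H^1_{\rm ur}(\Q_q,W)=W/(\sigma-1)\simeq I,\qquad u_q^*:H^1_{\rm ur}(\Q_q,W^*)=W^*/(\sigma-1)\simeq I^\vee.$$
We choose the bases to depend only on the image of $\sigma$ in $\Gal(F/\Q)$. The group $H^1(\Q_q,W)$ is the direct sum of $H^1_{\rm ur}$ and the Steinberg subgroup, and we extend $u_q$ by zero on the latter. For a prelift $\xi$, let $u_q(\xi)$ be the value of $u_q$ on the difference between $\xi$ and a local Steinberg prelift. Thus $\xi$ is Steinberg at $q$ if and only if $u_q(\xi)=0$.

Define $t_q:H^1(\Q_q,W)\to I$ by $\langle\kappa,\kappa^*\rangle_q=u_q^*(\kappa^*)(t_q(\kappa))$ for unramified $\kappa^*$. Up to a unit of $A$, this is $\kappa(\tau_q)\in\mathfrak{n}\otimes I$.

Call a global class in $W$ or $W^*$ \emph{invisible} if it is locally trivial at all but finitely many primes of $\cP$. By Chebotarev it is then trivial at every prime of $\cP$ where it is unramified. The next lemma is the source of the symmetric square.

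\begin{lemma}\label{inv}
The number of invisible classes in $H^1(\Q,W^*)$ is at most $|I\otimes_A(\Sym^2_AV)_\cG|$.
\end{lemma}
\begin{proof}
The additive span of $\SL_2(A)$ is $M_2(A)$. So by Lemma \ref{full}, $z(G_{F_1})=T\otimes V_1$ for a submodule $V_1\subset V$. Modulo $V_1$, the class $z$ is inflated from $\Gal(F_1/\Q)$, and it vanishes because this group contains the central scalar $-1$. As $z$ is onto, $V_1=V$. Thus $\Gal(F/F_1)=T\otimes V$. For $a$ in this group and $f\in W^*$, the element $(a-1)f$ lies in $(\ad\otimes I)^*$ and is given by
\begin{equation}\label{act}
((a-1)f)(X)=f(Xa).
\end{equation}
The elements $Xa$ span $T\otimes U$. Hence $(\ad\otimes I)^*$ is the module of $G_{F_1}$-invariants of $W^*$, and every non-zero submodule of $W^*$ meets it.

Let $\kappa^*$ be invisible and let $\sigma$ be as above. By Chebotarev, the submodule $\kappa^*(G_F)$ lies in $(\sigma-1)W^*$. If it were non-zero, it would contain a copy of $\ad\,\bar\rho(1)$, and hence a non-zero vector fixed by $\sigma$. This is impossible, because $\sigma$ acts trivially on its generalized $1$-eigenspace $(\mathfrak{n}\otimes I)^*$. So $\kappa^*$ is inflated from $\Gal(F/\Q)$, and it defines an equivariant pairing
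$$\beta:(T\otimes V)\times(T\otimes U)\to\mu_{p^\infty},\qquad\beta(a,w)=\kappa^*(a)(w).$$

The pairing determines the class. To see this, normalize the cocycle to vanish on an element of order two lifting the scalar $-1$. If $\beta=0$, its restriction to $T\otimes V$ is a homomorphism to $(\ad\otimes I)^*$ which commutes with that element, so is zero. The class then comes from $H^1(F_1/\Q,(\ad\otimes I)^*)$. This group vanishes, since a central Teichm\"uller scalar $c$ acts on the coefficients by $c^2$.

Equivariance under $\SL_2(A)$ gives $\beta(ha,w)=\beta(a,h^\dagger w)$ for all $h\in M_2(A)$, where $\dagger$ is the adjugate. Taking matrix units and scalars for $h$, we get
$$\beta(e\otimes v,e'\otimes u)=b(\det(e,e')v,u)$$
for an $A$-balanced pairing $b$ on $V\times U$. It is $\cG$-invariant because $\det\rho$ is cyclotomic. Since $T\otimes V$ is abelian, $(a-1)\kappa^*(a')=(a'-1)\kappa^*(a)$, so (\ref{act}) gives $\beta(a',Xa)=\beta(a,Xa')$. Take $a=e_1\otimes v$, $a'=e_1\otimes v'$, and $X$ nilpotent with $Xe_1=ie_2$. Then $b(v',iv)=b(v,iv')$. So $i\otimes vv'\mapsto b(v,iv')$ is a character of $I\otimes(\Sym^2V)_\cG$, and it determines $b$.
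\end{proof}

\subsection{Random Levels}
Let $\cM(x)=\cM\cap[1,x]$. All $o(1)$ terms refer to $x\to\infty$ with the other parameters fixed. Wirsing's theorem \cite{Wirsing} gives $|\cM(x)|\asymp x(\log x)^{\delta-1}$. So for a uniformly chosen $M\in\cM(x)$ we have $\Pr(h\mid M)\ll1/h$ if $h\leq\sqrt x$, and $\Pr(h\mid M)\ll(\log x)/h$ in general.

Put $y=\exp((\log\log x)^4)$ and $\vartheta=(\log x)^{-3}$. By an \emph{interval} we mean one of the sets $(y(1+\vartheta)^j,y(1+\vartheta)^{j+1}]$ with $j\geq0$. A \emph{box} is the set of all products $M_0q_1\cdots q_l$, where $M_0\in\cM$ is fixed and has no prime factor above $y$, and the $q_i$ run over the primes of $\cQ$ in $l$ fixed distinct intervals.

\begin{lemma}
All but $o(|\cM(x)|)$ elements of $\cM(x)$ lie in boxes which are contained in $[1,x]$ and have $\omega(M_0)\leq\sqrt{\log\log x}$ and $l\geq(\delta/3)\log\log x$.
\end{lemma}
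\begin{proof}
The number of integers up to $x$ with two prime factors in one interval is $O(x\vartheta\log x)$. The same bound holds for those whose box leaves $[1,x]$. The mean of $\omega(M_0)$ is $O(\log\log y)$. Finally, Wirsing's theorem shows that $2^{-\omega(M)}$ has mean $O((\log x)^{-\delta/2})$, so $\omega(M)\geq(\delta/2)\log\log x$ with probability $1-o(1)$.
\end{proof}

We may therefore choose such a box first, with probability proportional to its size, and then choose the $q_i$ independently. Each random prime is given a Haar-random place of $\bar\Q$, so its Frobenius is a group element and not just a conjugacy class. For a fixed $n$ we also choose independent copies $q_1',\dots,q_n'$ of $q_1,\dots,q_n$.

Fix a degree bound $k$ and a function $\epsilon(x)$ which tends to zero slowly enough. Call a set $\Sigma$ of primes \emph{regular} if the following holds for every interval in $[y,x]$ and every Galois field $F'\supset L(\bar\rho)$ of degree at most $k$ which is unramified outside $\Sigma$ and $Np\,\mathrm{disc}\,L$. The Frobenius of a random prime of $\cQ$ in the interval is uniformly distributed, up to $\epsilon(x)$, on the elements of $\Gal(F'/\Q)$ allowed by the definition of $\cQ$. Subsets of regular sets are regular.

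\begin{lemma}\label{reg}
With probability $1-o(1)$, the prime factors of $Mq_1'\cdots q_n'$ form a regular set.
\end{lemma}
\begin{proof}
Apply Theorem \ref{LS} with $\epsilon=1/(4k)$. To a bad field of degree at most $k$ attach the product $h$ of its ramified primes not dividing $Np\,\mathrm{disc}\,L$. Its discriminant is $O(h^k)$, so there are $O(\sqrt H)$ such fields with $h\leq H$. The probability that $h\mid Mq_1'\cdots q_n'$ is $O(1/h)$ if $h\leq y$. It is always $O((\log x)^{O_n(1)}/h)$, since $\Pr(q_i'=q)\ll(\log x)^4/q$. So the probability that this happens for some bad field with $h>H_0$ is $O(H_0^{-1/2})+o(1)$.

Every non-trivial irreducible character of $\Gal(F'/\Q)$ is faithful for a Galois subfield. If that subfield is not bad, the character sum up to any $H\in[y,x]$ is $o(\vartheta H/\log H)$. The same holds for the finitely many fields with $h\leq H_0$, by the classical Chebotarev theorem with error term. Now let $H_0\to\infty$ slowly.
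\end{proof}

For $J\subset\{1,\dots,n\}$ write $M^J=M/\prod_{j\in J}q_j$.

\begin{lemma}\label{tight}
We have $d(mq)\leq d(m)+1$ whenever $mq\in\cM$. For each $w\geq4$ there is a constant $C(w)$, independent of $n$ and $J$, such that $\Pr(d(M^J)\geq r)\leq C(w)w^{-r}+o(1)$.
\end{lemma}
\begin{proof}
Apply \S\ref{coh} with $A'=\F_p[\varepsilon]$, $I=(\varepsilon)$ and $V'=0$. Then $W=\ad\,\bar\rho$, and $H(m)$ and $H^*(m)$ both have dimension $d(m)$. Relaxing the condition at $q$ adds at most one dimension, which proves the first claim. If some class of $H^*(m)$ is non-zero at $q$, it adds none. If in addition some class of $H(m)$ is non-zero at $q$, then $d(mq)=d(m)-1$.

The modules $W$ and $W^*$ are absolutely irreducible and have no $H^1$ for $\Gal(L(\bar\rho)/\Q)$. So $s$ independent classes restrict to a surjection from $G_{L(\bar\rho)}$ onto $W^s$, or onto $(W^*)^s$. Thus, if $d(m)\geq s$ and the primes of $m$ form a regular set, $d$ fails to drop with probability at most $3p^{-s}$. Choose $s$ with $3wp^{-s}\leq1/4$. Then for any value of $d(m)$,
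$$\mathbb{E}_q\,w^{d(mq)}\leq\tfrac12w^{d(m)}+w^s.$$
Start from $M_0$ and add the other primes of $M^J$ one at a time, discarding the outcome if regularity fails. The final expectation is at most $2^{n-l}w^{d(1)+\omega(M_0)}+2w^s=2w^s+o(1)$. Apply Markov's inequality and Lemma \ref{reg}.
\end{proof}

\subsection{Counting Points}
We return to the setting of \S\ref{coh}. Let $(q_a)_{a\in J}$ be independent random primes of $\cP(\zeta)$, taken from $n'$ distinct intervals. Below, $o(1)$ stands for $O_{n'}(\epsilon(x)+\pi)$, where $\pi$ is the probability that the primes of $m$, the $q_a$ and independent copies of them do not form a regular set. All fields that occur have degree bounded in terms of $(A',V')$.

\begin{proposition}\label{step}
There are $c,\eta>0$, depending only on $(A',I,V')$, with the following property. If $n'$ is large and $d(m)\leq\eta n'$, there is an event $\mathcal{E}$ of probability at most $e^{-cn'}+o(1)$ such that:
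\begin{itemize}
\item[(i)] the expected number of onto lifts of level $m\prod q_a$, counted only outside $\mathcal{E}$, is at most $\nu|I\otimes(\Sym^2V)_\cG|+o(1)$;
\item[(ii)] outside $\mathcal{E}$, each such lift is unramified at $cn'$ or more of the $q_a$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $J=J_0\sqcup J_1$ with $|J_0|=\lfloor\eta_0n'\rfloor$, and put $n_1=|J_1|$. We take $\eta_0$ small and then $\eta$ much smaller. Call an event \emph{rare} if its probability is exponentially small in $n'$, up to $o(1)$. The event $\mathcal{E}$ is the union of the rare events found below.

\emph{Step 1: parametrizing the lifts.} Consider a class which is unramified outside the primes already chosen and $Np\,\mathrm{disc}\,L$. If it is not invisible, it is non-zero at a further random prime of $\cP$ with probability bounded below, by regularity. By Lemma \ref{cond}, $H(m)$ and $H^*(m)$ have order $e^{O(\eta n')}$. So outside a rare event, each of their classes which vanishes at the primes of $J_0$ is invisible. Fix such primes $q_a$, $a\in J_0$, and let $m_0$ be $m$ times their product. Then $d(m_0)\leq(\eta+\eta_0)n'$.

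Let $q$ be another prime of $\cP$, and let $t\in I$ and $f\in I^\vee$. Poitou--Tate duality gives classes $\kappa(q,t)\in H^1(\Q,W)$ and $\kappa^*(q,f)\in H^1(\Q,W^*)$ which satisfy the level $m$ conditions, respectively their duals, away from $J_0$ and $q$, and have
$$t_q(\kappa(q,t))=t,\qquad\langle\,\cdot\,,\kappa^*(q,f)\rangle_q=f\circ u_q\ \text{ on }H^1_{\rm ur}.$$
We fix a choice of them. For $q\neq q'$, the reciprocity law reads
\begin{equation}\label{rec}
f\big(u_{q'}\kappa(q,t)\big)+\big(u_q^*\kappa^*(q',f)\big)(t)+\sum_{a\in J_0}\langle\kappa(q,t),\kappa^*(q',f)\rangle_{q_a}=0.
\end{equation}
Let $\mathcal{T}$ be the set of prelifts which satisfy the level $m$ conditions away from $J_0$. Then $|\mathcal{T}|\leq|H(m)||I|^{|J_0|}$. Every lift of level $m\prod_Jq_a$ is uniquely of the form
$$\xi_{\mathbf t}=\xi+\sum_{a\in J_1}\kappa(q_a,t_a),\qquad\xi\in\mathcal{T},\quad\mathbf t=(t_a)\in I^{J_1}.$$
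Conversely, $\xi_{\mathbf t}$ is a lift exactly when it is Steinberg at all the $q_a$, $a\in J$.

Define the \emph{label} of $q$ to be the list of all $u_q(\xi)$, all $u_q\kappa(q,t)$, and the localizations at $J_0$ of all $\kappa(q,t)$ and $\kappa^*(q,f)$. The number of possible labels is bounded in terms of $n'$. We need no information on their distribution.

\emph{Step 2: the conditions at $J_0$.} The set of $(\xi,\mathbf t)$ for which $\xi_{\mathbf t}$ is Steinberg at $J_0$ depends only on the labels. It is empty, or a torsor under the Selmer group of level $m_0$ relaxed at $J_1$. By (\ref{GW}), the order of that group is $\nu|I|^{n_1}$ times the number of classes of $H^*(m_0)$ which vanish at $J_1$. As in Step 1, these classes are all invisible outside a rare event. By Lemma \ref{inv}, it is therefore rare for the set to have more than
\begin{equation}\label{count}
\nu\,|I|^{n_1}\,|I\otimes(\Sym^2V)_\cG|
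\end{equation}
elements. This last event depends only on the labels.

\emph{Step 3: degenerate $\mathbf t$.} Call $\mathbf t$ \emph{degenerate} if, for some $a$, the $t_b$ with $b\neq a$ do not generate $I$. They then lie in a maximal submodule $I_1$. If $\xi_{\mathbf t}$ is an onto lift, it gives a surjection $R_{m_0q_a}\to A'/I_1$ above $\varphi$ which is unramified and Steinberg at all the other $q_b$, $b\in J_1$. Given $I_1$ and $q_a$, there are at most $p^{d(m_0)+1}$ surjections above $\varphi$. By Lemma \ref{full}, the image of each associated representation contains $1+\mathfrak{sl}_2\otimes I/I_1$. So it is Steinberg at a random prime of $\cP$ with probability $1/p+o(1)$. An onto lift with degenerate $\mathbf t$ thus exists with probability $O(n'p^{d(m_0)-n_1})+o(1)$, which is rare.

\emph{Step 4: the conditions at $J_1$.} Fix $\xi$ and a non-degenerate $\mathbf t$. Let $\Lambda$ be the event that the $q_a$, $a\in J_1$, have prescribed labels. We claim that
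\begin{equation}\label{equi}
\Pr\big(\Lambda\text{ holds and }u_{q_a}(\xi_{\mathbf t})=0\text{ for all }a\in J_1\big)=|I|^{-n_1}\Pr(\Lambda)+o(1).
\end{equation}
Write $\mathbf e(\cdot)=\exp(2\pi i\,\cdot)$. By Fourier inversion it suffices to show that $1_\Lambda\,\mathbf e(\sum_af_a(u_{q_a}\xi_{\mathbf t}))$ has mean $o(1)$ for each non-zero $(f_a)\in(I^\vee)^{J_1}$. Choose $a$ with $f_a\neq0$, and then $b\neq a$ with $f_a(At_b)\neq0$. Fix all the other primes. By (\ref{rec}), our function is a bounded function of $q_a$, times a bounded function of $q_b$, times $\mathbf e(B(q_a,q_b))$, where
$$B(q_a,q_b)=f_a\big(u_{q_a}\kappa(q_b,t_b)\big)-\big(u^*_{q_a}\kappa^*(q_b,f_b)\big)(t_a).$$
By Cauchy--Schwarz, the squared absolute value of the mean is at most
$$\mathbb{E}_{q_b,q_b'}\big|\mathbb{E}_{q_a}\mathbf e\big(B(q_a,q_b)-B(q_a,q_b')\big)\big|.$$

We may assume $q_b\neq q_b'$. Let $\kappa$ be the image of $\kappa(q_b,t_b)-\kappa(q_b',t_b)$ in $H^1(\Q,\ad\otimes I)$, through which $u_{q_a}$ factors. Put $\kappa^*=\kappa^*(q_b,f_b)-\kappa^*(q_b',f_b)$. The modules $\ad\otimes I$ and $W^*$ have no common constituent, as the action of scalars shows. Hence $(\kappa,\kappa^*)(G_F)=\kappa(G_F)\times\kappa^*(G_F)$. By Lemma \ref{full}, $\kappa(G_F)$ is stable under $\SL_2(A)$. Taking logarithms of unipotent elements, it is stable under $\mathfrak{sl}_2(A)$, so it equals $\ad\otimes I_2$ for an $A$-submodule $I_2$ of $I$. Inertia at $q_b$ shows that $t_b\in I_2$.

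Thus on each coset of $G_F$ allowed by $\cP$, the phase is a constant times a non-trivial character of $G_F$, evaluated on the Frobenius of $q_a$. By regularity the inner mean is $o(1)$. This proves (\ref{equi}).

\emph{Step 5: conclusion.} Sum (\ref{equi}) over the non-degenerate pairs counted in (\ref{count}), and then over the labels. This gives (i). There is $c'>0$, depending only on $|I|$, such that at most $e^{-c'n_1}|I|^{n_1}$ vectors $\mathbf t$ have fewer than $n_1/(2|I|)$ zero entries. By (\ref{equi}), a non-degenerate such vector gives a lift with total probability at most $|\mathcal{T}|e^{-c'n_1}+o(1)$. This is rare if $\eta_0$ and $\eta$ are small, which gives (ii).
\end{proof}

\begin{theorem}\label{moment}
For a finite ring $A$ and a finite $A[[\cG]]$-module $V$, put
$$B(A,V)=|V/\m V|^{r_0}\prod_{i\geq0}\big|(\m^{2^i}/\m^{2^{i+1}})\otimes_A(\Sym^2_AV)_\cG\big|,$$
divided by $|\m V|$ in the strict case. For every $K>0$, the set of $M\in\cM$ with at least $K$ onto points over $(A,V)$ has upper density at most $B(A,V)/K$.
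\end{theorem}
\begin{proof}
An \emph{$i$-point} means an onto point over the reduction of $(A,V)$ modulo $\m^{2^i}$. Only finitely many $i$ matter. Let $B_i$ be the bound in Proposition \ref{step}(i) for the step from $i$ to $i+1$, and choose one constant $c<1$ for all steps. For an $i$-point $\zeta$ of level $M$, let $J(\zeta)$ be the set of $j\leq n$ such that its representation is unramified at $q_j$. Call $\zeta$ \emph{good} if $|J(\zeta)|\geq c^in$. Every $0$-point is good.

Take $\eta>0$ small in terms of $(A,V)$, and let $\mathcal{A}$ be the event that $d(M^J)\leq\eta n$ for all $J\subset\{1,\dots,n\}$. Write $K_n=|V|^{r_0}|A|^{\eta n}$. A level with $d\leq\eta n$ has at most $K_n$ $i$-points. Let $\varepsilon_n$ denote any quantity whose upper limit in $x$ tends to zero as $n\to\infty$. Lemma \ref{tight} with $w$ large gives $2^nK_n\Pr(\mathcal{A}^c)=\varepsilon_n$.

Let $N_i$ be the expected number of $i$-points of level $M$, counted only on $\mathcal{A}$. Let $N_i'$ be the expected number of good $i$-points $\zeta$ with $d(M^{J(\zeta)})\leq\eta n$. There are never more than $2^nK_n$ of the latter, so $N_i'\leq N_i+\varepsilon_n$.

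Fix $J$ and condition on $M^J$. An $i$-point of level $M$ with $J(\zeta)=J$ is the same thing as an $i$-point $\zeta$ of level $M^J$, ramified at $q_j$ for all $j\leq n$ outside $J$, such that $q_j\in\cP(\zeta)$ for all $j\in J$. Conditional on this last event, the $q_j$ with $j\in J$ are independent random primes of $\cP(\zeta)$. So Proposition \ref{step} applies to each point counted by $N_i'$. Its error terms average to $o(1)$ by Lemma \ref{reg}, as $n$ is fixed.

Let $\mathcal{E}_i$ be the event that the exceptional event occurs for one of these points. Then $\Pr(\mathcal{E}_i)\leq e^{-c^{i+1}n}N_i'+o(1)$. On $\mathcal{A}$ and outside $\mathcal{E}_0,\dots,\mathcal{E}_{i-1}$, all $i$-points are good, by part (ii) and induction. Part (i) therefore gives
$$N_{i+1}\leq B_iN_i'+K_n\sum_{j\leq i}\Pr(\mathcal{E}_j)+o(1).$$
For $\eta$ small, induction shows that the $N_i$ are bounded and that $N_{i+1}\leq B_iN_i+\varepsilon_n$. Since $N_0\leq|V/\m V|^{r_0}$, the last $N_i$ is at most $B(A,V)+\varepsilon_n$. Apply Markov's inequality and let $n\to\infty$.
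\end{proof}

\subsection{Passage to the Limit}
By Lemma \ref{tight} it suffices to consider the levels with $d(M)\leq r$, for each fixed $r$. Put $P=\Z_p[[x_1,\dots,x_r]]$. Let $\mathcal{Y}$ be the set of pairs consisting of a proper ideal $\mathfrak{a}\subset P$ and a submodule of $P[[\cG]]^{r_0}$ containing $\mathfrak{a}P[[\cG]]^{r_0}$. Their images in the finite quotients make $\mathcal{Y}$ a compact metrizable space. An element of $\mathcal{Y}$ defines a ring $R=P/\mathfrak{a}$ and a quotient module $Z$. We choose one which presents $(R_M,Z_M)$ for each $M$.

Call a subset of $\mathcal{Y}$ \emph{negligible} if it is null for every weak limit, as $x\to\infty$, of the distribution of $(R_M,Z_M)$. Countable unions of negligible sets are negligible. If a \emph{closed} set is negligible, the $M$ which land in it have density zero. The number of surjections from $(R,Z)$ onto a finite pair is locally constant on $\mathcal{Y}$, so the bound of Theorem \ref{moment} passes to the weak limits.

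Let $D$ be a coefficient ring which is a one-dimensional domain. Its fraction field $\Phi$ is a local field, and $D$ is an open subring of the ring of integers $\cO$. So there are only countably many such $D$ up to isomorphism. Put $b_j=|D/\m^j|$, which grows exponentially in $j$. For a representation $\cV$ of $\cG$ over $\Phi$, let $e(\cV)=\dim\mathrm{End}_\cG\cV$, and let $s(\cV)$ be the dimension of the space of invariant symmetric bilinear forms. Put
$$c(\cV)=e(\cV)-s(\cV),\qquad\text{or}\quad c(\cV)=e(\cV)-s(\cV)+\dim\cV\ \text{ in the strict case.}$$

\begin{proposition}\label{null}
(i) The set of $(R,Z)$ such that $R$ surjects onto some $D$ of characteristic $p$ is negligible.

(ii) Let $\Theta\subset\cO^d$ be any subset. For $\theta\in\Theta$ let $\cV_\theta=\Phi^h$ be given by a continuous homomorphism $\cG\to\GL_h(\cO)$ whose reduction modulo $\m^j\cO$ depends only on $\theta$ modulo $\m^j\cO$, for all $j$. Suppose $c(\cV_\theta)>d$ for all $\theta$. Then the set of $(R,Z)$ which admit a surjection $R\to D$, and a compatible continuous map from $Z$ to some $\cV_\theta$ with spanning image, is negligible.
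\end{proposition}
\begin{proof}
(i) Write $\cO=\F[[t]]$. For large $a$, all substitutions $t\mapsto t+t^af(t)$ preserve $D$. So one surjection $R\to D$ gives arbitrarily many onto $D/\m^j$ as $j$ grows. Apply Theorem \ref{moment} with $V=0$, for which $B=1$.

(ii) After scaling, the image of $Z$ is a $D$-lattice $V$ with $\m^a\cO^h\subset V\subset\cO^h$ for some $a$. Any finitely generated $D$-module of rank $u$ has reduction modulo $\m^j$ of order $\asymp b_j^u$. Compose with the automorphisms $1+\m\,\mathrm{End}_\cG V$. By the Artin--Rees lemma, this gives $\gg b_j^{e(\cV_\theta)}$ surjections onto $(D/\m^j,V/\m^jV)$.

The module $(\Sym^2V)_\cG$ has rank $s(\cV_\theta)$, and the ideals $\m^i$ have boundedly many generators. So its tensor product with $\m^i/\m^{2i}$ has order $\ll(b_{2i}/b_i)^{s(\cV_\theta)}$. Let $j$ be a power of $2$. Theorem \ref{moment} now places $(R,Z)$ in an open and closed set of measure at most $Cj^Cb_j^{-d-1}$, namely the set with at least $C^{-1}b_j^{e(\cV_\theta)}$ such surjections. The integer $C$ depends on $(\theta,V)$ but not on $j$.

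There are countably many choices for $V$, $C$ and $e(\cV_\theta)$, so we may fix them. The $\cG$-module $V/\m^jV$ depends only on $\theta$ modulo $\m^{j+a}\cO$, so $O(b_j^d)$ of these sets cover all $\theta$. Their total measure is $O(j^C/b_j)$, which tends to zero.
\end{proof}

We will use one way of producing closed sets. Let $\mathfrak{c}$ be an ideal of $R$, or of $\cO'\otimes R[[S]]$ with $\cO'$ finite over $\Z_p$. Suppose it is generated by the values of fixed continuous functions of finitely many relations of $Z$ and of a parameter in a compact space. Coefficients and derivatives of minors are such functions. If $\mathfrak{c}$ contains a power $\mathfrak{r}^j$ of the radical, then nearby we still have $\mathfrak{r}^j\subset\mathfrak{c}+\mathfrak{r}^{j+1}$, and so $\mathfrak{r}^j\subset\mathfrak{c}$. Therefore:
\begin{itemize}
\item[$(*)$] the set of $(R,Z)$ for which $\mathfrak{c}$ has infinite index, for some value of the parameter, is closed.
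\end{itemize}
An ideal of infinite index lies in the kernel of a surjection onto a one-dimensional domain. By Proposition \ref{null}(i) we only have to consider domains of characteristic zero.

\subsection{Conclusion of the Proofs}
\begin{proof}[Proof of Theorem \ref{B}]
For a surjection $\lambda:\Gamma\to\Z_p$, let $\mathfrak{c}_\lambda\subset R$ be generated by the coefficients of the elements of the Fitting ideal of $Z\otimes_{R[[\Gamma]],\lambda}R[[\Z_p]]$. If the theorem fails for $g\in\mathcal{F}(M)$ and $\lambda$, then $\mathfrak{c}_\lambda$ maps to zero in $\cO_g$ by Proposition \ref{control}, so it has infinite index. By $(*)$ it suffices to show that the following set is negligible: those $(R,Z)$ for which some surjection $R\to D$ kills some $\mathfrak{c}_\lambda$. Here $\lambda$ is any non-dihedral surjection in case (i), and is arbitrary in the strict case (ii).

Let $d$ be the rank of $\Gamma$, and put $\psi_i=(1+p)^{p^i\lambda}$ for $0\leq i\leq d$. The Fitting ideal vanishes over $D$, so there is a non-zero $\Gamma$-map $Z\to\Phi(\psi_i)$ for each $i$. Let $\Delta'$ be the stabilizer of $\lambda$. By Frobenius reciprocity, $Z$ has a non-zero map to an irreducible representation $\cV_i=\mathrm{Ind}_{\Gamma\Delta'}^{\cG}(\psi_i\otimes\tau_i)$, where $\tau_i$ is an irreducible representation of $\Delta'$ over $\Phi$. The $\cV_i$ are pairwise non-isomorphic, so the image of $Z$ spans $\cV=\bigoplus\cV_i$.

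There are finitely many choices of $\Delta'$ and the $\tau_i$. For each choice, $\cV$ depends on the $d$ coordinates of $\lambda$ as Proposition \ref{null} requires. If $\lambda$ is not dihedral, no two characters of $\Gamma$ in $\cV$ are inverse to each other. So $s(\cV)=0$ and $c(\cV)\geq d+1$. In the strict case $s(\cV)\leq e(\cV)$, so $c(\cV)\geq\dim\cV\geq d+1$. Proposition \ref{null} applies in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The $\Z_p$-extensions fixed by $\gamma_-\gamma_+^{-b}$, for $b\in p\Z_p$, form a compact non-dihedral set and are covered by Theorem \ref{B}. The others are fixed by $\gamma_+\gamma_-^{-a}$ with $a\in\Z_p$, and $a=0$ is the anticyclotomic one. We have to control the lines which approach $a=0$. Put
$$f_a=(\gamma_+-\gamma_-^a)(\gamma_+-\gamma_-^{-a}).$$
This is a distinguished polynomial in $\gamma_+-1$. Divide the elements of the Fitting ideal of $Z$ over $R[[\Gamma]]$ by $f_a$, and let $\mathfrak{c}_a\subset R$ be generated by the coefficients of the remainders.

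Suppose the corank for $g$ is unbounded on a line with $a\neq0$. By Proposition \ref{control}, $\gamma_+-\gamma_-^a$ divides the Fitting ideal of $X_g(L_\infty)$. By complex conjugation so does the distinct prime $\gamma_+-\gamma_-^{-a}$, and hence so does $f_a$. If the second assertion of the theorem fails, then $f_0$ divides that ideal. In either case $(R_M,X_M)$ lies in the set where some $\mathfrak{c}_a$, $a\in\Z_p$, has infinite index. This set is closed by $(*)$.

The part with $a\neq0$ is negligible by the previous proof. Suppose $R\to D$ kills $\mathfrak{c}_0$. Specialize $\gamma_-$ to $1+p$ and put $S=\gamma_+-\gamma_+^{-1}$. The resulting module has length at least two at the prime $(S)$, so it has a quotient $\mathcal{J}$ equal to $\Phi^2$ or $\Phi[S]/(S^2)$. Let $\psi(\gamma_+)=1$ and $\psi(\gamma_-)=1+p$. Since $\psi\neq\psi^{-1}$, the induced map from $Z$ to $\cV=(\mathrm{Ind}_\Gamma^\cG\psi)\otimes\mathcal{J}$ has spanning image. The invariant bilinear form on $\mathrm{Ind}\,\psi$ is unique up to scalars and is symmetric. So $(e(\cV),s(\cV))$ is $(4,3)$ or $(2,1)$, and Proposition \ref{null} applies with $d=0$.
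\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We have $\Gal(L^{\cyc}/\Q)=\Delta\times\gamma^{\Z_p}$. Put $S=\gamma-\gamma^{-1}$, and let $Z^{\cyc}$ denote the $\Gal(L_\infty/L^{\cyc})$-coinvariants. By the hypothesis and Proposition \ref{control}, the dimension of $Z_M^{\cyc}\otimes_{R_M}\F_p$ is bounded independently of $M$. We restrict to the open and closed part of $\mathcal{Y}$ where this bound holds. There $Z^{\cyc}$ is finitely generated over $R$.

We first sort the irreducible representations $\sigma$ of $\Delta\times\gamma^{\Z_p}$ over $\Phi$ into countably many families. As $p\nmid|\Delta|$, the commutant of $\sigma$ is a field $k$, equal to the image of the centre of the group algebra. Put $n=[k:\Phi]$. The representation is determined by $k$, a representation of $\Delta$ over $\cO_k$, and the image $\theta\in\cO_k$ of $S$. If $\sigma$ is self-dual, inversion in the group induces an involution $*$ of $k$ with $\theta^*=-\theta$. Fixing all the data except $\theta$, we get three types of family:
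\begin{itemize}
\item[(a)] $\sigma$ is not self-dual, and there are $d=n$ parameters;
\item[(b)] $\sigma$ is self-dual with $*\neq1$, and $d=n/2$;
\item[(c)] $\sigma$ is self-dual with $*=1$, so $\theta=0$ and $d=0$.
\end{itemize}

(i) Let $\varepsilon$ be a primitive idempotent of $\Z_p[\Delta]$, one from each conjugacy class. Then $\cO'=\varepsilon\Z_p[\Delta]\varepsilon$ is an unramified extension of $\Z_p$. Let $\mathfrak{c}\subset\cO'\otimes R[[S]]$ be generated by the Fitting ideal of $\varepsilon Z^{\cyc}$ and the derivatives of its elements. Distinct irreducible representations of $\Delta\times\gamma^{\Z_p}$ have no non-trivial extensions. So if (i) fails for $g$, some constituent occurs twice, and some $\mathfrak{c}$ has infinite index. This is a closed condition by $(*)$.

Conversely, suppose $\mathfrak{c}$ has infinite index. The quotient by $\mathfrak{c}$ is finite over $R$. So there is a surjection $R\to D$ over which a characteristic polynomial of $S$ has a repeated root. Then $Z^{\cyc}\otimes_R\Phi$ has a quotient $\cV$ which is an extension of some $\sigma$ by itself. Thus $\cV$ is $\sigma^2$, or $\sigma\otimes_kk[t]/(t^2)$ with $S=\theta+t$. In both cases $e(\cV)\geq2n$.

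In type (a), $s(\cV)=0$. In the other two types $\cV$ is self-dual, so its invariant bilinear forms have dimension $e(\cV)$. In type (b), there is a central element of the group algebra which is negated by inversion and is invertible on $\cV$. It interchanges the symmetric and the alternating forms, so $c(\cV)=e(\cV)/2\geq n$. In type (c), $\cV$ is the tensor product of $\sigma$ with $\Phi^2$ or $\Phi[S]/(S^2)$. Each of these carries both a non-zero symmetric and a non-zero alternating invariant form, so $c(\cV)\geq1$. In every case $c(\cV)>d$, and Proposition \ref{null} proves (i).

(ii) Take the strict case, and let $\mathfrak{c}\subset R[[S]]$ be the Fitting ideal of $Z^{\cyc}$. If $Y_g(L^{\cyc})$ is infinite, then $\mathfrak{c}$ has infinite index. This is again a closed condition, and it yields a surjection $R\to D$ and an irreducible quotient $\sigma$ of $Z^{\cyc}\otimes_R\Phi$. We have $e(\sigma)=n$ and $\dim\sigma\geq n$. In type (a), $c(\sigma)\geq2n>d$. Otherwise $s(\sigma)\leq n$, so $c(\sigma)\geq n>d$. Proposition \ref{null} shows that $Y_g(L^{\cyc})$ is finite for almost all $g$.

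Finally, let $F\supset L^{\cyc}$ be a $\Z_p^e$-extension of $L$. By Proposition \ref{control}, the quotient of $Y_g(F)$ by $e-1$ elements of the maximal ideal is finite. So $Y_g(F)$ has dimension at most $e-1$ over an Iwasawa algebra of dimension $e+1$, and is pseudo-null.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
By Theorem \ref{C}(i), the characteristic polynomial of $X_g(\Q^{\cyc})$ has distinct roots for almost all $g$. Assumption (1) allows us to apply Theorem \ref{MC}.
\end{proof}

\end{document}
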